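# Steady Hall-MHD in critical Besov spaces: short proofs without commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tan, Tsurumi and Zhang solved the steady Hall-MHD system on $\mathbb R^3$ for small forces in critical Besov spaces. We give short, self-contained proofs of their three theorems. In the quasilinear case, where the magnetic field may be unbounded, a Hardy inequality and one contraction replace their extended system, commutator estimate and Friedrichs scheme. When the third Besov index is finite, the argument also gives continuous dependence and uniqueness among solutions of any size.

## 1. Results

Fix $\mu,\nu,h>0$. With $J=\operatorname{curl}B$, the system on $\mathbb R^3$ is
$$
\begin{aligned}
-\mu\Delta u+u\cdot\nabla u+\nabla\pi-J\times B&=f,\\
-\nu\Delta B-\operatorname{curl}\big((u-hJ)\times B\big)&=g.
\end{aligned}\tag{1}
$$
Throughout, $u$, $B$ and $g$ are divergence free. Put
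$$X^p_r=\dot B^{3/p-1}_{p,r},\qquad Y^p_r=\dot B^{3/p-3}_{p,r}.$$
As in [TTZ, Definition 2.4], *well posed* means that every small datum has exactly one solution in a fixed small ball, and that this solution depends continuously on the datum.

**Theorem 1.** Let $1\le p<3$ and $1\le r\le2$. Then (1) is well posed from $\{f,\operatorname{curl}g\in Y^p_1,\ g\in Y^p_r\}$ to $\{u,J\in X^p_1,\ B\in X^p_r\}$.

**Theorem 2.** There are $\varepsilon,c>0$, depending only on $\mu,\nu,h$, with the following property. Let $1\le r\le\infty$ and $f,g,\operatorname{curl}g\in Y^2_r$, with $\|(f,g,\operatorname{curl}g)\|_{Y^2_\infty}<\varepsilon$.

* **(a)** System (1) has a solution with $\|(u,B,J)\|_{X^2_r}\lesssim\|(f,g,\operatorname{curl}g)\|_{Y^2_r}$. It is the only solution with $(u,B,J)$ in a fixed neighbourhood of $0$ in $X^2_\infty$.
* **(b)** If $r<\infty$, the solution map is continuous from $Y^2_r$ to $X^2_r$.
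* **(c)** It is the only solution with $u,B,J\in X^2_\infty$ and $\limsup_{j\to+\infty}2^{j/2}\|\Delta_ju\|_2\le c$. In particular, for $r<\infty$ it is the only solution, of any size, with $u,B,J\in X^2_r$.

**Theorem 3.** Let $3\le p\le\infty$ and $1\le r\le\infty$, and consider the steady Navier–Stokes system, that is, (1) with $B=g=0$.

* **(a)** If $p=3$ and $3/2\le r\le2$, it is well posed from $Y^p_r$ to $X^p_r$.
* **(b)** Otherwise the solution map is discontinuous at $0$. Every ball about $0$ in $X^p_r\cap L^3$ contains solutions $u_n$ whose forces tend to $0$ in $Y^p_r$, while $\liminf\|u_n\|_{X^p_r}>0$.

The pairs $(u_n,0)$ also give the ill-posedness of (1) stated in [TTZ, Corollary 1.4].

### Previous work

Theorems 1, 2(a) and 3 contain Theorems 1.1, 1.2 and 1.3 of Tan, Tsurumi and Zhang [TTZ].

They prove Theorem 1.1 by applying Bony's calculus to an extended system for $(u,B,J)$ due to Danchin and Tan [DT]. Ferreira and da Silva [FS] extended it to Besov–Morrey spaces by the same method.

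Theorem 1.2 is harder. For $r>1$ the field $B$ may be unbounded, so the Hall term is not a small perturbation of the Laplacian. The only earlier proof I know is that of [TTZ], modelled on [DT]. It derives a second-order equation for $v=u-hJ$, localizes it in frequency, and uses a commutator estimate and several product laws. It then shows that Friedrichs approximations are Cauchy in a weaker Besov space.

In Theorem 3, the cases $p>3$ and $p=3$, $r>2$ are due to Tsurumi [T]. In that range Fujii [F] has since proved non-uniqueness of small solutions. The case $p=3$, $r=2$ is due to Li, Yu and Zhu [LYZ]. For $p=3$, $r<3/2$, the proof in [TTZ] adapts the construction of [LYZ] and omits the proof of its key lemma.

### What is new

* **Theorem 1** follows from one estimate on a pair of dyadic blocks. No extended system is needed.
* **Theorem 2** is proved from the *order-zero* equation $v+\kappa\mathbb P(v\times B)=w$. Its $L^2$ estimate, applied to translates, handles all $r$ at once. No paraproducts or commutators are used.
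* **Theorem 3(b)** follows in all cases from one oscillation identity. We choose the velocity and read off the force.

Compared with [TTZ], we also obtain Theorem 2(b) and (c), smallness in the weakest norm $Y^2_\infty$ only, and the endpoint $r=3/2$ in Theorem 3(a).

The uniqueness argument for [TTZ, Theorem 1.2] absorbs the norms of both solutions, so it gives uniqueness among small solutions. Theorem 2(c) is stronger for every $r$. For $r=\infty$, neither that argument nor ours excludes solutions with a large $|x|^{-1}$ singularity in the velocity.

## 2. Conventions

We write $\Delta_j$ for the homogeneous dyadic blocks and $S_j=\sum_{k<j}\Delta_k$. Besov spaces are realized in $\mathcal S'_h$, so that $a=\sum_j\Delta_ja$. We put $\dot H^1=\{\phi\in L^6:\nabla\phi\in L^2\}$.

From [BCD, Chapters 1–2] we use Bernstein's inequalities, the action of homogeneous multipliers, the Sobolev and Besov embeddings, and $\dot B^0_{3,2}\subset L^3$. We also use *Picard's lemma*: if $\mathcal B$ is a bounded bilinear map on a Banach space, then $x=x_0+\mathcal B(x,x)$ is well posed.

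Let $\mathbb P$ be the Leray projector, and set
$$u_0=(-\mu\Delta)^{-1}\mathbb Pf,\qquad B_0=(-\nu\Delta)^{-1}g,\qquad J_0=\operatorname{curl}B_0,$$
$$Q(a,b)=(-\mu\Delta)^{-1}\mathbb P\sum_k\partial_k(a_kb),\qquad M(a,b)=(-\nu\Delta)^{-1}\operatorname{curl}(a\times b).$$
The maps $f\mapsto u_0$, $g\mapsto B_0$ and $\operatorname{curl}g\mapsto J_0$ are bounded from $Y^p_r$ to $X^p_r$. Since $J\times B=B\cdot\nabla B-\nabla|B|^2/2$, eliminating the pressure turns (1) into
$$u=u_0+Q(B,B)-Q(u,u),\qquad B=B_0+M(u-hJ,B).\tag{2}$$

Both $Q$ and $M$ take divergence-free values. Both have the form
$$N(a,b)=T(a\otimes b),$$
where $T$ is a Fourier multiplier that is smooth away from $0$ and homogeneous of degree $-1$. Below, $N$ and $T$ denote any such operators.

## 3. Proof of Theorem 1

Write $s=3/p-1$, $X_r=X^p_r$ and $[a]_k=2^{ks}\|\Delta_ka\|_p$. Bernstein's inequality gives $\|\Delta_ka\|_m\lesssim2^{k(1-3/m)}[a]_k$ for $m\ge p$. We claim that
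$$\|N(\Delta_ka,\Delta_lb)\|_{X_1}\lesssim2^{-|k-l|}[a]_k[b]_l.\tag{3}$$

By symmetry, assume $k\le l$. If $k\le l-3$, the product has frequency $|\xi|\approx2^l$, so the left side is at most a constant times
$$2^{l(s-1)}\|\Delta_ka\|_\infty\|\Delta_lb\|_p\lesssim2^{k-l}[a]_k[b]_l.$$
Otherwise put $q=\max(1,p/2)$, so that $q\le p\le2q$ and $3/q>2$. By Bernstein and Hölder, the left side is at most a constant times
$$\sum_{j\le l+3}2^{j(3/q-2)}\|\Delta_ka\|_{2q}\|\Delta_lb\|_{2q}\lesssim[a]_k[b]_l.$$
This proves (3).

A gradient on the left of (3) costs $2^{\max(k,l)}$, and $2^{\max(k,l)-|k-l|}\le2^l$. Summing over $k,l$ therefore gives
$$\|N(a,b)\|_{X_1}\lesssim\|a\|_{X_2}\|b\|_{X_2},\qquad\|\nabla N(a,b)\|_{X_1}\lesssim\|a\|_{X_1}\|\nabla b\|_{X_1}.\tag{4}$$
Expanding the product is legitimate because the dyadic series converge in $X_2\subset L^3$.

Now $X_1\subset X_r\subset X_2$, and $\|\nabla B\|_{X_1}\approx\|\operatorname{curl}B\|_{X_1}$ for divergence-free $B$. By (4), the bilinear map in (2) is bounded for the norm $\|u\|_{X_1}+\|B\|_{X_r}+\|\operatorname{curl}B\|_{X_1}$. Picard's lemma concludes the proof. ∎

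## 4. Proof of Theorem 2

Write $E_r=X^2_r=\dot B^{1/2}_{2,r}$ and $E=E_\infty$. Let $\tau_ya=a(\cdot+y)$ and $D_y=\tau_y-1$. We use the classical equivalent norms [BCD, Theorem 2.36]
$$\|a\|_{E_r}=\big\|\,|y|^{-1/2}\|D_ya\|_2\,\big\|_{L^r(dy/|y|^3)},\qquad\|a\|_E=\sup_{y\ne0}|y|^{-1/2}\|D_ya\|_2.\tag{5}$$

Suppose that $B$ is divergence free and $B,J\in E$. Then $\|D_y\nabla B\|_2=\|D_yJ\|_2$. Also $\|\Delta_j\nabla B\|_2\lesssim\min(2^{j/2}\|B\|_E,\,2^{-j/2}\|J\|_E)$. Hence $B\in\dot H^1$ and
$$\|\nabla B\|_2=\|J\|_2\lesssim\|B\|_E+\|J\|_E.\tag{6}$$

### 4.1. A Hardy inequality

**Lemma 4.** For $a,b\in E$, $\phi\in\dot H^1$ and $z\in L^2$,
$$\|a\phi\|_2\lesssim\|a\|_E\|\nabla\phi\|_2,\tag{7}$$
$$\|D_yN(a,b)\|_2\lesssim\|a\|_E\|D_yb\|_2+\|b\|_E\|D_ya\|_2,\tag{8}$$
$$\|N(z,\phi)\|_E\lesssim\|z\|_2\|\nabla\phi\|_2.\tag{9}$$
In particular, $\|N(a,b)\|_E\lesssim\|a\|_E\|b\|_E$.

*Proof.* Inequality (7) is classical; we prove it by Maz'ya's truncation argument. Let $\|a\|_E=1$. Then $\|S_ja\|_\infty\lesssim2^j$ and $\|a-S_ja\|_2\lesssim2^{-j/2}$. Choosing $2^{-j}\approx|A|^{1/3}$ gives $\int_A|a|^2\lesssim|A|^{1/3}$ for every set $A$ of finite measure.

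Put $A_k=\{|\phi|>2^k\}$ and $\phi_k=\min\{(|\phi|-2^{k-1})_+,2^{k-1}\}$. Then $\phi_k=2^{k-1}$ on $A_k$, and the gradients $\nabla\phi_k$ live on disjoint sets. By Sobolev's inequality,
$$\int|a\phi|^2\lesssim\sum_k4^k|A_k|^{1/3}\lesssim\sum_k\|\phi_k\|_6^2\lesssim\sum_k\|\nabla\phi_k\|_2^2\le\|\nabla\phi\|_2^2.$$

By duality, (7) gives $\|T(a\otimes z)\|_2\lesssim\|a\otimes z\|_{\dot H^{-1}}\lesssim\|a\|_E\|z\|_2$. Applying this to
$$D_yN(a,b)=N(a,D_yb)+N(D_ya,\tau_yb)$$
proves (8).

Finally, $\|z\phi\|_{3/2}\le\|z\|_2\|\phi\|_6$, and $T$ maps $L^{3/2}\subset\dot H^{-1/2}$ into $\dot H^{1/2}\subset E$. This proves (9). ∎

### 4.2. The Hall term

Let $\kappa=h/\nu$. Since $\operatorname{curl}M(v,B)=\nu^{-1}\mathbb P(v\times B)$, the curl of the second equation in (2) says that $v=u-hJ$ satisfies
$$v+\kappa\,\mathbb P(v\times B)=w\tag{10}$$
with $w=u-hJ_0$. We solve (10) with $B$ frozen. The variable $v$ comes from [DT]. Zeng and Zhang [ZZ] freeze a Hölder continuous magnetic field in a similar way on bounded domains.

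The only cancellation we need is the following. If $z$, $z\times B$ and $F$ lie in $L^2$, then
$$z+\kappa\,\mathbb P(z\times B)=\mathbb PF\quad\Longrightarrow\quad\|z\|_2\le\|F\|_2.\tag{11}$$
To see this, pair the equation with $z=\mathbb Pz$ and use $(z\times B)\cdot z=0$.

**Lemma 5.** There is $\eta=\eta(\kappa)>0$ with the following property. Let $B\in\dot H^1$ with $\|\nabla B\|_E\le\eta$, and let $w\in E$ be divergence free. Then (10) has a unique solution $v\in E$. It satisfies $\|v\|_E\le2\|w\|_E$ and
$$\|D_yv\|_2\le\|D_yw\|_2+C\|v\|_E\|D_y\nabla B\|_2.\tag{12}$$

*Proof.* **Estimates.** Let $v\in E$ solve (10). Then
$$D_yv+\kappa\,\mathbb P(D_yv\times\tau_yB)=\mathbb P(D_yw-\kappa\,v\times D_yB).$$
All products here lie in $L^2$ by (7), so (11) gives
$$\|D_yv\|_2\le\|D_yw\|_2+\kappa\|v\times D_yB\|_2.\tag{13}$$
Applying (7) with $\phi=D_yB$ gives (12). Hence $\|v\|_E\le\|w\|_E+C\eta\|v\|_E$. For $C\eta\le1/2$ this gives the stated bound, and uniqueness follows by linearity.

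**Existence.** Suppose first that $B$ is also bounded and Lipschitz. Then $z\mapsto\mathbb P(z\times B)$ is bounded and skew-adjoint on $\mathbb PL^2$. So there is $z\in\mathbb PL^2$ with
$$z+\kappa\,\mathbb P(z\times B)=-\kappa\,\mathbb P(w\times B),$$
and $v=w+z$ solves (10). Estimate (13) still holds, because $D_yv\in L^2$ and $B$ is bounded. Its right side is $O(|y|^{1/2})$: use (7) for $w\times D_yB$, and $\|D_yB\|_\infty=O(\min(1,|y|))$ for $z\times D_yB$. Thus $v\in E$.

For general $B$, take mollifications $B_n$, which do not increase $\|\nabla B\|_E$ or $\|\nabla B\|_2$. The corresponding solutions satisfy $\|v_n\|_E\le2\|w\|_E$. By (7) and (10), both $v_n\times B_n$ and $v_n-w$ are bounded in $L^2$. Along a subsequence, $v_n-w\rightharpoonup v-w$ in $L^2$, and $v\in E$ by (5). Since $B_n\to B$ in $L^2_{\rm loc}$, we have $v_n\times B_n\rightharpoonup v\times B$ in $L^2$. So $v$ solves (10). ∎

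### 4.3. Proof of (a)

Let $\rho>0$ be small. The constants $C$ below do not depend on $\rho$. Choose $\varepsilon$ so that $\|u_0\|_E+\|B_0\|_E+h\|J_0\|_E\le\rho/2$. Let $K$ be the set of divergence-free pairs $(u,B)$ with
$$\|u\|_E+\|B\|_E\le\rho,\qquad h\|J\|_E\le4\rho.$$
Give $K$ the distance
$$d=\|u-u'\|_E+\|B-B'\|_E+\|J-J'\|_2.$$
By (6), $d$ is finite and $\|\nabla B\|_2\lesssim\rho$ on $K$. The space $(K,d)$ is complete, since by (5) the bound on $\|J\|_E$ survives $L^2$ limits.

**The map.** Given $(u,B)\in K$, let $v$ solve (10) with $w=u-hJ_0$. Lemma 5 gives $\|v\|_E\le3\rho$. Define
$$\tilde u=u_0+Q(B,B)-Q(u,u),\qquad\tilde B=B_0+M(v,B).$$
With $z=v-w=-\kappa\,\mathbb P(v\times B)$, we have
$$h\operatorname{curl}\tilde B=hJ_0-z=u-v.\tag{14}$$
Thus $h\|\operatorname{curl}\tilde B\|_E\le4\rho$. By Lemma 4, $\|\tilde u\|_E+\|\tilde B\|_E\le\rho/2+C\rho^2\le\rho$. So the map sends $K$ to itself. By (14) and the uniqueness in Lemma 5, its fixed points are exactly the solutions of (2) in $K$.

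**Contraction.** Take a second pair $(u',B')\in K$. We allow it different data, and put $e=\|(u_0-u_0',B_0-B_0',J_0-J_0')\|_E$. Write
$$v\times B-v'\times B'=(z-z')\times B+(w-w')\times B+v'\times(B-B').\tag{15}$$
The operator $-\kappa\mathbb P$ sends the left side to $z-z'$. So (11) and (7) give
$$\|z-z'\|_2\le\kappa\|(w-w')\times B+v'\times(B-B')\|_2\lesssim\rho(d+e).$$
By (14) and (6), this controls $\|\operatorname{curl}(\tilde B-\tilde B')\|_2$. For $\|\tilde B-\tilde B'\|_E$, apply (9) to the first term of (15) and (8) to the other two. For $\|\tilde u-\tilde u'\|_E$, apply (8). Altogether, the distance between the images satisfies
$$\tilde d\le C(e+\rho d).\tag{16}$$
With $e=0$ and $C\rho\le1/2$, Banach's theorem gives exactly one solution in $K$.

**All values of $r$.** For this solution put $U=(u,B,J)$ and $U_0=(u_0,B_0,J_0)$. From (2) and (8),
$$\|D_yu\|_2+\|D_yB\|_2\lesssim\|D_yU_0\|_2+\rho\|D_yU\|_2.$$
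From $hJ=u-v$ and (12),
$$\|D_yJ\|_2\lesssim\|D_yu\|_2+\|D_yJ_0\|_2+\rho\|D_yJ\|_2.$$
All these quantities are finite. For small $\rho$ we conclude that
$$\|D_yU\|_2\le C\|D_yU_0\|_2\qquad\text{for every }y.\tag{17}$$
By (5), $\|U\|_{E_r}\le C\|U_0\|_{E_r}$ for every $r$. ∎

This proves [TTZ, Theorem 1.2]. The next two subsections give the additional conclusions.

### 4.4. Proof of (b)

Let $U_0^n\to U_0$ in $E_r$. By (16), the solutions converge for the distance $d$, so $\|D_y(U^n-U)\|_2\to0$ for each $y$. By (17),
$$\|D_y(U^n-U)\|_2\le2C\|D_yU_0\|_2+C\|D_y(U_0^n-U_0)\|_2.$$
The last term tends to $0$ in the weighted norm of (5). Since $r<\infty$, dominated convergence gives $U^n\to U$ in $E_r$. ∎

### 4.5. Proof of (c)

Take $c$ small, and then $\rho$ so small that the solution $(u,B)\in K$ satisfies the condition in (c). Let $(u',B')$ be any solution as in (c). Put $\alpha=u'-u$, $\beta=B'-B$ and $\zeta=\operatorname{curl}\beta$. By (6), $\beta\in\dot H^1$.

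We first show that $\alpha\in\dot H^1$, by the usual splitting into a small part and a regular part. Write $u'=a+b$ with $b=S_nu'\in E\cap\dot H^1$ and $n$ so large that $\|a\|_E\lesssim c$. By (2),
$$\alpha+Q(a,\alpha)+Q(\alpha,u)=Q(B',\beta)+Q(\beta,B)-Q(b,\alpha).$$
Since $T$ maps $L^2$ to $\dot H^1$, (7) and (8) show that the right side lies in $E\cap\dot H^1$. They also show that $Q(a,\cdot)+Q(\cdot,u)$ has norm at most $C(c+\rho)\le1/2$ on both $E$ and $\dot H^1$. So the Neumann series for $\alpha$ converges in both spaces.

With $v=u-hJ$, the differences satisfy
$$-\mu\Delta\alpha+\mathbb P(u'\cdot\nabla\alpha+\alpha\cdot\nabla u)=\mathbb P(\zeta\times B'+J\times\beta),$$
$$\nu\zeta=\mathbb P\big((\alpha-h\zeta)\times B'+v\times\beta\big).$$
Pair the first equation with $\alpha$. This is justified by (7) and the density of divergence-free test fields in $\mathbb P\dot H^1$. Pair the second with $\zeta$ in $L^2$, and add. The term containing $u'$ integrates to zero, and the terms containing $B'$ cancel pointwise. By (7), what remains is
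$$
\begin{aligned}
\mu\|\nabla\alpha\|_2^2+\nu\|\nabla\beta\|_2^2
&=\int\Big[u\cdot(\alpha\cdot\nabla\alpha)+B\cdot\operatorname{curl}(\beta\times\alpha)+(v\times\beta)\cdot\zeta\Big]\\
&\le C\rho\big(\|\nabla\alpha\|_2^2+\|\nabla\beta\|_2^2\big).
\end{aligned}
$$
For small $\rho$ this forces $\alpha=\beta=0$. ∎

## 5. Proof of Theorem 3

**Part (a).** This is the argument of [LYZ, TTZ], used with Jawerth's embedding $L^{3/2}\subset\dot B^{-1}_{3,3/2}$ [J]. For $3/2\le r\le2$,
$$\|Q(a,b)\|_{X^3_r}\lesssim\|a\otimes b\|_{3/2}\le\|a\|_3\|b\|_3\lesssim\|a\|_{X^3_r}\|b\|_{X^3_r}.$$
Picard's lemma applies.

**Part (b).** Write $X=X^p_r$, and note that $E_1\subset X\cap L^3$. Put
$$R(u)=u+Q(u,u).$$
Every divergence-free $u\in E_1$ solves the Navier–Stokes system with force $-\mu\Delta R(u)$. It therefore suffices to find small fields $u_n$ with $R(u_n)\to0$ in $X$ and $\liminf\|u_n\|_X>0$.

We use the high-to-low frequency transfer of Bourgain and Pavlović [BP]. Many carrier frequencies appear in [Y, T], and a multiscale amplitude appears in [LYZ]. Cancelling a residual by adding waves is the basic step of convex integration; compare [F].

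### 5.1. The oscillation identity

We have $\|TF\|_{E_1}\lesssim\sum_j2^{-j/2}\|\Delta_jF\|_2$, and the $j$th term is at most $C\min(2^j\|F\|_1,2^{-j/2}\|F\|_2)$. So $T$ is bounded from $L^1\cap L^2$ to $E_1$. Plancherel's theorem and dominated convergence in $j$ also give
$$T(e^{\pm i\lambda x_1}F)\to0\ \text{ in }E_1\quad\text{as }\lambda\to\infty,\qquad F\in L^1\cap L^2.\tag{18}$$

Put $W[a]=Q(ae_2,ae_2)$ for real scalar $a$. The map $W$ is continuous from $L^2\cap L^4$ to $E_1$. The Fourier transform of $W[a]$ is $i\mu^{-1}|\xi|^{-2}\xi_2\,\widehat{a^2}(\xi)\,\mathbb P(\xi)e_2$, so $W[a]\ne0$ when $a\neq0$.

Let $\mathcal A$ be the set of nonzero real Schwartz functions with compact spectrum. For $a\in\mathcal A$, set
$$V_\lambda[a]=\sqrt2\,\lambda^{-1}\operatorname{curl}\big(a\sin(\lambda x_1)e_3\big)=-\sqrt2\,a\cos(\lambda x_1)e_2+O(\lambda^{-1}),$$
where the error bound holds in every $L^q$. This field is divergence free. For large $\lambda$, its spectrum lies in $\{\lambda/2\le|\xi|\le2\lambda\}$, and $\|V_\lambda[a]\|_q\le2\|a\|_q$ for $q\in\{3,p\}$.

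Let $w\in E_1\subset L^3$, so that $aw\in L^1\cap L^2$. Expand $Q$, and use $2\cos^2\theta=1+\cos2\theta$ together with (18). This gives
$$R\big(w+V_\lambda[a]\big)=R(w)+W[a]+V_\lambda[a]+o(1)\quad\text{in }E_1,\quad\text{as }\lambda\to\infty.\tag{19}$$

### 5.2. The case $p>3$, or $p=3$ and $r>2$

Fix $a\in\mathcal A$, scaled to be as small as we wish. By (4) with $p=2$ and Picard's lemma, there is a small divergence-free $w\in E_1$ with $R(w)=-W[a]$. Necessarily $w\ne0$. Put
$$u_n=w+\Sigma_n,\qquad\Sigma_n=\sum_{k=1}^nV_{\lambda_k}[n^{-1/2}a].$$
Choose the $\lambda_k\ge1$ successively, with $\lambda_{k+1}\ge2\lambda_k$, so large that each application of (19) has error at most $n^{-2}$. Since $nW[n^{-1/2}a]=W[a]=-R(w)$, we get $\|R(u_n)-\Sigma_n\|_{E_1}\le1/n$.

The frequencies are lacunary, so
$$\|\Sigma_n\|_X\lesssim n^{-1/2}\|a\|_p\,\big\|(\lambda_k^{3/p-1})_{k\le n}\big\|_{\ell^r}.$$
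The last factor is bounded if $p>3$ and equals $n^{1/r}$ if $p=3$. In both cases $\Sigma_n\to0$ in $X$. Hence $R(u_n)\to0$ and $u_n\to w\ne0$ in $X$. The $u_n$ are also small in $L^3$, because $\|\Sigma_n\|_3\lesssim\|\Sigma_n\|_{X^3_2}\lesssim\|a\|_3$.

### 5.3. The case $p=3$ and $r<3/2$

Let $b_n=|x|^{-1}\mathbf 1_{\{1\le|x|<2^n\}}$. We claim that, for large $n$,
$$\|b_n\|_3\lesssim n^{1/3},\qquad\|W[b_n]\|_{E_2}\lesssim n^{1/2},\qquad\|W[b_n]\|_X\approx n^{1/r}.\tag{20}$$

The first bound is immediate. By scaling, $W[b_n]=\sum_{k=0}^{n-1}W_k$, where $W_0=W[b_1]\in E_1$ and $W_k=2^{-k}W_0(2^{-k}\cdot)$. The sequence $\gamma_j=2^{j/2}\|\Delta_jW_0\|_2$ is summable, and $2^{j/2}\|\Delta_jW_k\|_2=\gamma_{j+k}$. Young's inequality gives $\|W[b_n]\|_{E_q}\lesssim n^{1/q}$ for every $q$. Since $E_r\subset X$, both upper bounds on $W[b_n]$ follow.

For the lower bound, note that $\sum_{k\in\mathbb Z}\Delta_jW_k=\Delta_jW[|x|^{-1}]$. The field $W[|x|^{-1}]$ is nonzero and homogeneous of degree $-1$, so all its blocks have the same $L^3$ norm $c_0>0$. Fix a large $m$. For $m\le-j\le n-m$, the terms with $k\notin[0,n)$ contribute at most $C\sum_{|i|\ge m}\gamma_i\le c_0/2$ in $L^3$. Thus at least $n-2m$ blocks of $W[b_n]$ have $L^3$ norm at least $c_0/2$. This proves (20).

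Since $\mathcal A$ is dense in $L^2\cap L^4$, there are $a_n\in\mathcal A$ that also satisfy (20). Fix a small $\sigma>0$ and put
$$a=\sigma^{1/2}n^{-1/(2r)}a_n,\qquad w=-W[a],\qquad u_n=w+V_\lambda[a].$$
Choose $\lambda=\lambda(n)$ large, so that the error in (19) is at most $1/n$. Then
$$R(u_n)=Q(w,w)+V_\lambda[a]+O(1/n)\quad\text{in }E_1.$$
By (4), (20) and $r<3/2$,
$$\|Q(w,w)\|_{E_1}\lesssim\|w\|_{E_2}^2\lesssim n^{1-2/r}\to0,$$
$$\|V_\lambda[a]\|_X\approx\|V_\lambda[a]\|_3\lesssim n^{1/3-1/(2r)}\to0.$$
Hence $R(u_n)\to0$ in $X$ and $u_n\to0$ in $L^3$, while $\|u_n\|_X=\|w\|_X+o(1)\approx\sigma$. Since $\sigma$ is arbitrarily small, the proof is complete. ∎
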